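\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\FB}{\mathfrak{B}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\vect}[1]{\boldsymbol{#1}}

\begin{document}

\title[Rational Points near Curves in Sublinear Time]{Rational Points near Curves and Sums of Three Cubes in Sublinear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list the rational points of height at most $N$ within $N^{-3}$ of a smooth plane curve in expected time $N^{3/4+\epsilon}$, up to a term accounting for the output. It follows that all non-trivial solutions of $x^3+y^3+z^3=k$ with $\min\{|x|,|y|,|z|\}\le B$ can be found in expected time $B^{3/4+\epsilon}$.
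\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the search for rational points lying very close to a plane curve. Let $I_0$ be a compact interval with rational endpoints and let $f\colon I_0\to\BR$ be smooth. We assume that each derivative of $f$ can be evaluated to $n$ bits at a rational point in time polynomial in $n$ and the length of the argument. This is the case for algebraic functions. Let $E\subset\BP^2$ be a finite, possibly empty, union of rational lines, which serves to discard trivial solutions. The task is to list the set $S(N,\delta)$ of primitive vectors $(x,y,z)\in\BZ^3$ outside $E$ with
\begin{equation}
0<z\le N,\qquad \frac xz\in I_0,\qquad \left|\frac yz-f\left(\frac xz\right)\right|\le\delta.
\label{eq:near}
\end{equation}
For a typical curve one expects about $\delta N^3$ such points, so the closest ones should appear around $\delta=N^{-3}$. The best known instance is the equation
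\begin{equation}
x^3+y^3+z^3=k,
\label{eq:cubes}
\end{equation}
whose solutions of size $N$ are at distance $O_k(N^{-3})$ from the Fermat cubic.

A direct search takes about $N^2$ steps. Heath-Brown's method for \eqref{eq:cubes}, see \cite{HLR}, reduced this to $N^{1+\epsilon}$. Elkies \cite{Elkies} then treated general curves by reducing one lattice of rank three for each of many short arcs, with heuristic running time $(N+\delta N^3)\log^{O(1)}N$. Booker \cite{Booker} and Booker and Sutherland \cite{BookerSutherland} refined the first approach, and found the representations of $33$ and $42$. Their algorithm determines the solutions of \eqref{eq:cubes} with $\min\{|x|,|y|,|z|\}\le B$ in time $B^{1+o(1)}$. All these running times are at least linear in the height, although the expected output is of logarithmic size. Elkies \cite[Section 2.3]{Elkies} also sketched a variant with lattices of rank six, whose heuristic running time is $N^{12/13+\epsilon}$. As far as we know, no algorithm has been proved to save a power over linear time.

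The means by which one might save a power are well known from the corresponding counting problem. The determinant method of Bombieri and Pila \cite{BombieriPila} places all points on a short arc on an auxiliary algebraic curve. Heath-Brown \cite{HB09} applied it to points near a curve, and obtained the exponent $\frac9{10}$ for the number of non-trivial solutions of \eqref{eq:cubes}. For non-singular algebraic curves and $\delta=N^{-\tau}$, Adiceam and Marmon \cite{AdiceamMarmon} cover the points by about $N^{9/(4\tau)}$ auxiliary curves. Such curves can be computed by lattice reduction, as in Coppersmith's method \cite{Coppersmith}. The difficulty is that one still has to find the points on each auxiliary curve, about which nothing is known in advance. Elkies \cite[Section 2.4]{Elkies} met the same obstacle when searching surfaces. In the algorithms of Stehl\'e \cite{Stehle} and of Brisebarre and Hanrot \cite{BrisebarreHanrot} for integer points near a curve, one assumes that lattice reduction returns two coprime polynomials. We show that the auxiliary curves can be searched at no extra cost on average, without any such assumption.

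\begin{thm}
Let $f$ and $E$ be as above. Fix rational numbers $\tau\ge2$ and $c>0$, and put
\begin{equation}
\mu=\max\left\{\frac{6-\tau}{4},\ \frac23+\frac1{4\tau}\right\}.
\label{eq:mu}
\end{equation}
For every $\epsilon>0$ there is a randomised algorithm which, given $N$, computes a set containing $S(N,\delta)$ and contained in $S(N,3\delta)$, where $\delta=cN^{-\tau}$. Its output is always correct and its expected number of bit operations is
$$
O\left(N^{\epsilon}\left(N^{\mu}+\#S(2N,3\delta)\right)\right).
$$
\label{thm:main}
\end{thm}

We have $\mu<1$ as soon as $\tau>2$, and $\mu=\frac34$ at $\tau=3$. No hypothesis on the curvature is needed, so the theorem applies for instance to near-misses of Fermat's equation of any degree. For equations we can also bound the last term.

\begin{thm}
Let $F\in\BZ[x,y,z]$ be a non-singular form of degree $d\ge3$, and let $E$ be the union of the finitely many rational lines which meet the complex curve $F=0$ in only one point. Fix an integer $k\ne0$ and $\epsilon>0$. Then the integer solutions of $F(x,y,z)=k$ outside $E$ with $\max\{|x|,|y|,|z|\}\le B$ can be listed in expected time
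$$
O\left(B^{\frac23+\frac1{4d}+\epsilon}\right).
$$
\label{thm:forms}
\end{thm}

For sums of three cubes the same exponent holds in the larger region searched by Booker and Sutherland.

\begin{thm}
Fix an integer $k\neq0$ and $\epsilon>0$. The integer solutions of \eqref{eq:cubes} with $\min\{|x|,|y|,|z|\}\le B$ and $(x+y)(y+z)(z+x)\ne0$ can be listed in expected time $O(B^{\frac34+\epsilon})$.
\label{thm:cubes}
\end{thm}

The main point of the proof is to use an auxiliary curve at the largest scale at which it exists. One scale earlier its equation is not yet small, and this lower bound speeds up the search on the curve by just the right amount. That search is Heath-Brown's $p$-adic determinant method \cite{HB02}. Ellenberg and Venkatesh \cite{EllenbergVenkatesh} showed how this method gains from a large equation, and we use their principle with a norm adapted to a thin neighbourhood of an arc. Comparing auxiliary varieties at consecutive levels is also a feature of Salberger's work \cite{Salberger}.

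These results are asymptotic. The rank of our lattices tends to infinity as $\epsilon\to0$, and we do not claim that the algorithm competes with that of \cite{BookerSutherland} at heights within reach today. Nor is there reason to think that \eqref{eq:mu} is optimal for large $\tau$, where the limit $\frac23$ comes from our treatment of auxiliary cubics.

\section{Notation}
\label{sec:notation}

With $\tau$ and $\mu$ as in Theorem \ref{thm:main} we put
$$
\lambda_0=\frac1{4\tau},\qquad M=N^{\mu},
$$
so that $\frac23+\lambda_0\le\mu\le1$. We assume that $\epsilon$ is small and that $N$ is large, since bounded $N$ can be treated by a direct search. Implied constants may depend on the fixed data, on $\epsilon$ and on the degrees of the forms involved, all of which are bounded. Irreducible forms are understood to be primitive integer forms, irreducible over $\BQ$.

Rational data are of \emph{polynomial height} if all numerators and denominators are $N^{O(1)}$. A task can be done \emph{quickly} if it takes expected time $O(N^{\epsilon})$ for every $\epsilon>0$. For data of polynomial height, bounded degree and bounded dimension, the following can be done quickly.
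\begin{enumerate}
\item Linear algebra over $\BZ$, and finding a shortest non-zero vector in a lattice with rational Gram matrix \cite{LLL,Kannan}.
\item Factoring polynomials over $\BQ$ (by \cite{LLL} and Kronecker's substitution), approximating real roots, and finding the common rational zeros of two coprime ternary forms by resultants.
\item Finding a lattice point in a rational polygon, or showing that there is none \cite{Lenstra}.
\item Finding roots modulo a prime \cite{Berlekamp}, and factoring integers \cite{LenstraPomerance}.
\item Finding a rational point of polynomial height on a non-singular conic, or showing that there is none. This reduces to the previous item \cite{CremonaRusin}.
\end{enumerate}
Randomness is used only in the last two items.

A \emph{point} is a primitive vector $\vect x=(x,y,z)\in\BZ^3$ with $z>0$. For Theorem \ref{thm:cubes} we need coordinates of unequal size, so we carry along an integer $1\le H\le N$ and write
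$$
\xi=\frac{Hx}{z},\qquad \eta=\frac{H^3y}{z}.
$$
The other two theorems only use $H=1$. Let $\phi\in\BQ[\xi]$ have bounded degree and coefficients $O(1)$, let $0<\rho\ll N^{-\tau}$ be rational, and suppose both are of polynomial height. All intervals $J=[a,a+L]\subseteq I_0$ have endpoints of polynomial height. We put
$$
\CS_J(X)=\{\text{points }\vect x:\ z\le HX,\ \xi\in J,\ |\eta-\phi(\xi)|\le\rho\}.
$$

By a \emph{box} we mean one of the polynomial maps
$$
\begin{aligned}
\FB_J(u,v)&=\left(N(a+Lu),\ NH^{-2}(\phi(a+Lu)+\rho v),\ NH\right),\\
\FB_0(u,v)&=\left(NRu,\ NH^{-2}Rv,\ NH\right),
\end{aligned}
$$
where $R=O(1)$ is a sufficiently large positive integer. A point \emph{lies in} the box $\FB$ if it equals $t\FB(u,v)$ with $0<t\le1$ and $|u|,|v|\le1$. Thus every point of $\CS_J(N)$ lies in both $\FB_J$ and $\FB_0$.

Let $\CP_D$ be the space of real ternary forms of degree $D$, of dimension $n_D=\binom{D+2}{2}$. For $P\in\CP_D$ let $\|P\|_{\FB}$ be the Euclidean norm of the coefficient vector of $P\circ\FB\in\BR[u,v]$. This is a norm on $\CP_D$ whose Gram matrix has polynomial height. The degree of $P\circ\FB$ is bounded, so
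\begin{equation}
|P(\vect x)|\ll\|P\|_{\FB}\qquad\text{for all points $\vect x$ in $\FB$}.
\label{eq:eval}
\end{equation}
By compactness, a product of two polynomials in $\BR[u,v]$ of bounded degree and norm one has norm $\gg1$. Hence, uniformly in $\FB$,
\begin{equation}
\|GP\|_{\FB}\gg\|G\|_{\FB}\|P\|_{\FB}.
\label{eq:mult}
\end{equation}
Finally, $\gamma_D(\FB)$ denotes the covolume of the lattice $\CP_D(\BZ)$ of integer forms with respect to $\|\cdot\|_{\FB}$. In particular $\gamma_0(\FB)=1$.

\section{Outline of the Proof}

We ignore factors $N^{\epsilon}$ in this section. By \eqref{eq:eval}, an integer form of small norm vanishes at all points of the box. Lemma \ref{lem:covolume} shows that for an interval $J$ of length $L$ between $M^{-1}$ and $N^{-\lambda_0}$ we have, roughly,
\begin{equation}
\gamma_D(\FB_J)\le\Theta^{D^3/6},\qquad \Theta=(ML)^3.
\label{eq:outline1}
\end{equation}
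So a form of small norm exists once $L$ is a little less than $M^{-1}$. If we started at that scale, however, we would have $M$ auxiliary curves and no good bound for the cost of searching each.

Proposition \ref{prop:high} expresses this cost through the norm. If $G$ is irreducible of degree $e$, then the points of the box on $G=0$ can be found in time
\begin{equation}
1+\Theta^{1/e}\,\|G\|_{\FB_J}^{-1/e^2}.
\label{eq:outline2}
\end{equation}
The bad curves are therefore those whose equation has very small norm. To avoid them we start with intervals of length $N^{-\lambda_0}$, and bisect only until a form of small norm appears. Each irreducible factor $G$ of that form has norm $\gg1$ on the parent interval, or we would have stopped earlier. For $e\ge3$, \eqref{eq:outline1} and \eqref{eq:outline2} on the parent interval give the cost $1+ML$. The final intervals partition $I_0$, so these costs add up to $M$. An initial interval has no parent. There we use $\FB_0$ at cost $N^{2/3}$, which is affordable because there are only $N^{\lambda_0}$ initial intervals.

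Lines and conics may carry many points of $S(N,\delta)$, and no such bound holds for them. In Proposition \ref{prop:low} we parametrise them, and list the relevant points at cost $N^{\epsilon}$ each.

\section{Preliminaries}

The first two lemmata estimate the covolumes. They are a lattice version of the approximate determinant method of \cite{HB09,AdiceamMarmon}.

\begin{lem}
Take $n=n_D$ distinct pairs $(i,j)$ of non-negative integers, and let $\Sigma_1$ and $\Sigma_2$ be the sums of their first and second entries. Then for all $\lambda,\sigma>0$ we have
$$
\lambda\Sigma_1+\sigma\Sigma_2\ge\tfrac13\sqrt{\lambda\sigma}\,D^3-\tfrac12(\lambda+\sigma)n.
$$
\label{lem:area}
\end{lem}

\begin{proof}
The integral of $\lambda X+\sigma Y$ over the union of the squares $[i,i+1]\times[j,j+1]$ is $\lambda\Sigma_1+\sigma\Sigma_2+\frac12(\lambda+\sigma)n$. Among subsets of the positive quadrant of area $n$, this integral is smallest for the triangle $\lambda X+\sigma Y\le h$ with $h=\sqrt{2n\lambda\sigma}$. There it equals $\frac23hn$, and $n\ge\frac12D^2$.
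\end{proof}

\begin{lem}
Let $J=[a,a+L]$ with $N^{-2}\le L\le N^{-\lambda_0}$, and let $D\ge1$. Then
$$
\gamma_D(\FB_J)\ll N^{O(D^2)}\cdot\begin{cases}(ML)^{D^3/2},&ML\ge1,\\ (ML)^{D^3/8},&ML\le1,\end{cases}
\qquad\qquad \gamma_D(\FB_0)\ll N^{D^3/2+O(D^2)}.
$$
The constants in the terms $O(D^2)$ depend only on $\tau$.
\label{lem:covolume}
\end{lem}

\begin{proof}
Write $n=n_D$. The substitution $(x,y,z)\mapsto(Nx,NH^{-2}y,NHz)$ acts on $\CP_D$ with determinant $(N^3/H)^{Dn/3}\le N^{Dn}$. This gives the bound for $\FB_0$. It also shows that $\gamma_D(\FB_J)$ is at most $N^{Dn}$ times the volume spanned by the monomials $\xi^{\alpha}\eta^{\beta}$ with $\alpha+\beta\le D$, where $\xi=a+Lu$ and $\eta=\phi(\xi)+\rho v$.

Put $U=Lu$ and $V=\rho v$. By a unipotent change of basis we may replace these monomials by
$$
(\xi-a)^{\alpha}\left(\eta-\phi(a)-\phi'(a)(\xi-a)\right)^{\beta}=U^{\alpha}\left(V+U^2\psi(U)\right)^{\beta},
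$$
where $\psi$ has bounded degree and coefficients. The right hand side has bounded coefficients as a polynomial in $U,V$. It only involves monomials $U^iV^j$ with $j\le D$ and $i+2j\ge\alpha+2\beta$. Let $L=N^{-\lambda}$. By the Cauchy--Binet formula,
$$
\gamma_D(\FB_J)\ll\max N^{g(\lambda)+O(D^2)},\qquad g(\lambda)=\tfrac12D^3-\lambda\Sigma_1-\tau\Sigma_2,
$$
where the maximum runs over the sets of $n$ pairs $(i,j)$ whose minor does not vanish. Fix such a set. Some term in the expansion of its minor is non-zero, whence
\begin{equation}
\Sigma_1+2\Sigma_2\ge\sum_{\alpha+\beta\le D}(\alpha+2\beta)=Dn\ge\tfrac12D^3.
\label{eq:tangent}
\end{equation}

We bound $g$ at $\lambda_0$ and at $\mu$. As $\lambda_0\tau=\frac14$, Lemma \ref{lem:area} gives
$$
g(\lambda_0)\le\tfrac13D^3+O(D^2)\le\tfrac12(\mu-\lambda_0)D^3+O(D^2).
$$
We claim that $g(\mu)\le O(D^2)$. If $\tau\ge3$, then $\mu\tau\ge\frac23\tau+\frac14\ge\frac94$ and the claim follows from Lemma \ref{lem:area}. If $2\le\tau\le3$, then \eqref{eq:tangent} and Lemma \ref{lem:area} give
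$$
\begin{aligned}
\mu\Sigma_1+\tau\Sigma_2&\ge(3-\tau)(\Sigma_1+2\Sigma_2)+\tfrac34(\tau-2)(\Sigma_1+4\Sigma_2)\\
&\ge\tfrac12(3-\tau)D^3+\tfrac12(\tau-2)D^3-O(D^2)=\tfrac12D^3-O(D^2),
\end{aligned}
$$
as required. Since $g$ is affine, we obtain $g(\lambda)\le\frac12(\mu-\lambda)D^3+O(D^2)$ for $\lambda_0\le\lambda\le\mu$. This is the first case.

Each value of $i$ occurs at most $D+1$ times, so
$$
\Sigma_1\ge\sum_{m=0}^{n-1}\left\lfloor\frac m{D+1}\right\rfloor\ge\tfrac18D^3-O(D^2).
$$
The second case now follows from $g(\lambda)=g(\mu)-(\lambda-\mu)\Sigma_1$ and $\mu\le\lambda\le2$.
\end{proof}

The other two lemmata prepare the treatment of lines and conics.

\begin{lem}
Let $G$ be irreducible, of degree $e\le2$ and polynomial height. One can quickly either list the rational points of $G=0$, there being at most one, or find an isomorphism $\vect q=(q_1,q_2,q_3)$ from $\BP^1$ onto this curve. Here the $q_i$ are integer binary forms of degree $e$ and polynomial height. In the second case one also finds a positive integer $\Delta=N^{O(1)}$ such that every primitive zero of $G$ has the shape
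\begin{equation}
\vect x=\pm\frac{\vect q(s,t)}{g},\qquad \gcd(s,t)=1,\quad g\mid\Delta,\quad \max\{|s|,|t|\}^e\le N^{O(1)}|\vect x|.
\label{eq:param}
\end{equation}
\label{lem:param}
\end{lem}

\begin{proof}
The only rational point of an irreducible singular conic is its singular point. A line is parametrised by linear algebra. A non-singular conic either has no rational point, or is parametrised by the lines through a rational point of polynomial height. The $q_i$ then span the binary forms of degree $e$. So $\Delta s^e$ and $\Delta t^e$ are integer combinations of them, with $\Delta$ and the coefficients of polynomial height. This gives \eqref{eq:param}.
\end{proof}

We describe the condition $g\mid\vect q(s,t)$ by lattices. The device is familiar from the counting of points on conics, see \cite{HB97}.

\begin{lem}
Let $\vect q$ be as in Lemma \ref{lem:param} and let $g=N^{O(1)}$ be a positive integer. One can quickly find $O(N^{\epsilon})$ sublattices of $\BZ^2$ of index at most $g$, such that $g\mid\vect q(s,t)$ throughout each of them, and every coprime pair $(s,t)$ with $g\mid\vect q(s,t)$ lies in one of them.
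\label{lem:lattices}
\end{lem}

\begin{proof}
Let $p^a\,\|\,g$ and consider first the pairs with $p\nmid t$. For a residue class $r$ modulo $p^b$, let $p^{\nu}$ be the largest power of $p$ dividing all coefficients of $\vect q(r+p^b\sigma,1)\in\BZ[\sigma]^3$. Start with $r=b=0$. If $\nu\ge a$, record the lattice $s\equiv rt\pmod{p^b}$, on which $p^a\mid\vect q$. Otherwise pass to the classes $r+p^b\sigma_0$ modulo $p^{b+1}$, where $\sigma_0$ runs over the common roots modulo $p$ of the three polynomials $p^{-\nu}q_i(r+p^b\sigma,1)$. No solution $s/t$ is lost in this step, and $\nu$ increases. Hence $b\le a$ throughout.

One of these three polynomials is non-zero modulo $p$. Therefore some non-zero $q_i(\cdot,1)$ has a root $\theta\in\overline{\BQ}_p$ with $v_p(\theta-r-p^b\sigma_0)>b$. A given $\theta$ satisfies this for at most one class modulo $p^{b+1}$. So at most six classes occur for each $b\ge1$. The pairs with $p\nmid s$ are treated symmetrically, and we get at most $12a+2\le(a+1)^4$ lattices for $p^a$. Choose one for each $p\mid g$ and intersect. The divisor bound completes the proof.
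\end{proof}

\section{Core Propositions}

We now search a single auxiliary curve. The first proposition will be used for degrees three and higher. It constructs a second form in the quotient by $G$, so that coprimality is automatic.

\begin{prop}
Let $\FB$ be a box and let $G$ be irreducible, of degree $e$ and polynomial height. Let $1\le\Gamma\le\Theta\le N^3$. Assume that $\|G\|_{\FB}\gg\Gamma^e$, and that
$$
\gamma_D(\FB)\ll N^{O(D^2)}\Theta^{D^3/6}\qquad\forall D\ge1,
$$
with a constant in $O(D^2)$ independent of $D$. Put $T=(\Theta/\Gamma)^{1/e}$. Then in expected time $O(N^{2\epsilon}T)$ one can compute $O(N^{\epsilon}T)$ points, among which are all zeros of $G$ lying in $\FB$.
\label{prop:high}
\end{prop}

\begin{proof}
The singular points are common zeros of $G$ and a non-zero partial derivative, and are found quickly. At any other zero $\vect x$ in $\FB$, the gradient $\nabla G(\vect x)$ is a non-zero integer vector of size $N^{O(1)}$. We may therefore choose $O(1)$ primes $p$ with $N^{\epsilon}T\le p\ll N^{\epsilon}T$, such that each $\vect x$ is a non-singular zero modulo one of them. Fix such a prime. As $G$ is primitive, it has $O(p)$ zeros in $\BP^2(\mathbb F_p)$. We list them by finding roots on each line through a fixed point. It remains to find quickly the zeros in $\FB$ that reduce to a given non-singular point $\pi$, and to see that there are $O(1)$ of them.

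For a positive multiple $D$ of $e$, give $W_D=\CP_D/G\CP_{D-e}$ the quotient norm. Its dimension is $m_D=eD-\frac12e(e-3)$. By Gauss's lemma $\CP_D(\BZ)\cap G\CP_{D-e}=G\CP_{D-e}(\BZ)$, and by \eqref{eq:mult} this lattice has covolume $\gg\Gamma^{en_{D-e}}\gamma_{D-e}(\FB)$. So the image of $\CP_D(\BZ)$ in $W_D$ has covolume
$$
w_D\ll\Gamma^{-en_{D-e}}\frac{\gamma_D(\FB)}{\gamma_{D-e}(\FB)}.
$$
We multiply these inequalities for $D=e,2e,\dots,le$. Over this range
$$
\sum_Den_{D-e}=\frac{e^3l^3}6+O(l^2),\qquad\sum_D\frac{m_D(m_D-1)}2=\frac{e^4l^3}6+O(l^2),
$$
and so
$$
\prod_Dw_D\,p^{-m_D(m_D-1)/2}\ll N^{O(l^2)}\left(\frac{\Theta}{\Gamma p^e}\right)^{e^3l^3/6}\le N^{O(l^2)-\epsilon l^3/6}.
$$
The constants in $O(l^2)$ do not depend on $l$. Fix $l$ so large that the last exponent is at most $-l$. Then for some $D\le le$, which we find by trying each, we have with $m=m_D$
\begin{equation}
w_D\ll N^{-1}p^{m(m-1)/2}.
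\label{eq:goodD}
\end{equation}

By Hensel's lemma there is a vector of power series $\vect w(t)\in\BZ_p[[t]]^3$ with $G(\vect w(t))=0$, such that every primitive zero reducing to $\pi$ is a unit multiple of $\vect w(t)$ for some $t\in p\BZ_p$. It is computed quickly modulo $(p,t)^m$. Let $\Lambda$ consist of those $P\in\CP_D(\BZ)$ for which the coefficient of $t^i$ in $P(\vect w(t))$ is divisible by $p^{m-i}$ for $0\le i<m$. This lattice contains $G\CP_{D-e}(\BZ)$ and has index at most $p^{m(m+1)/2}$. By \eqref{eq:goodD}, its image in $W_D$ has covolume $\ll N^{-1}p^{m^2}$. We compute $P\in\Lambda$ representing a shortest non-zero vector of the image. By Minkowski's theorem this vector has norm $\ll N^{-1/m}p^m$.

Let $\vect x$ be a zero of $G$ in $\FB$ reducing to $\pi$. Then $p^m\mid P(\vect x)$ by the definition of $\Lambda$. The value $P(\vect x)$ depends only on the class of $P$ in $W_D$, so \eqref{eq:eval} gives $|P(\vect x)|\ll N^{-1/m}p^m$. Hence $P(\vect x)=0$. As $G$ is irreducible and does not divide $P$, the two forms have $O(1)$ common zeros, and the rational ones are found quickly.
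\end{proof}

For lines and conics we bound the cost by the number of points found. Factoring is needed because the parameters $s,t$ in \eqref{eq:param} may be much larger than the point itself.

\begin{prop}
Let $G$ be irreducible, of degree $e\le2$ and polynomial height. The zeros of $G$ in $\CS_J(N)$ can be listed in expected time
$$
O\left(N^{\epsilon}\left(1+\#\{\vect x\in\CS_J(2N):G(\vect x)=0\}\right)\right).
$$
\label{prop:low}
\end{prop}

\begin{proof}
By Lemma \ref{lem:param} we may assume that the points sought have the shape \eqref{eq:param} with $|s|,|t|\le Y$, for a known integer $Y=N^{O(1)}$. By symmetry we may also assume $|s|\le t$, and we put $\sigma=s/t$. As $z\ne0$, we have $Y^{-e}\le|q_3(\sigma,1)|\le N^{O(1)}$. We fix a divisor $g$ of $\Delta$, a lattice $\Lambda$ from Lemma \ref{lem:lattices}, and one of the $O(\log N)$ integers $i$ for which
\begin{equation}
2^i\le|q_3(\sigma,1)|\le2^{i+1}
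\label{eq:dyadic}
\end{equation}
is possible. Together with $\xi\in J$ and $|\eta-\phi(\xi)|\le\rho$, condition \eqref{eq:dyadic} is a system of polynomial inequalities of bounded degree in $\sigma\in[-1,1]$. Its solutions form $O(1)$ intervals, and we fix one of these too. The total number of choices is $O(N^{\epsilon})$ for every $\epsilon>0$.

Enlarge the interval by less than $Y^{-2}$ at each end, to an interval $K$ with endpoints of polynomial height. Distinct fractions with denominators at most $Y$ differ by at least $Y^{-2}$, so at most two such fractions are added. Since $z\le HN$, the pairs sought satisfy
\begin{equation}
(s,t)\in\Lambda,\qquad s/t\in K,\qquad 1\le t\le\min\left\{Y,\left\lfloor(2^{-i}gHN)^{1/e}\right\rfloor\right\}.
\label{eq:polygon}
\end{equation}
We list all slopes $s/t$ of solutions of \eqref{eq:polygon}, coprime or not. To do so we look for one solution by integer programming. If we find the slope $\sigma$, we continue with the two parts of $K$ at distance at least $Y^{-2}$ from $\sigma$. If there are $Z$ slopes in all, this takes at most $2Z+1$ calls.

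For every solution of \eqref{eq:polygon} the vector $\vect q(s,t)/g$ is integral. Unless its slope is one of the two added fractions, its last coordinate is non-zero and at most $2HN$ in absolute value, by \eqref{eq:dyadic}. It is then a multiple of a zero of $G$ in $\CS_J(2N)$. Different slopes give different zeros, so $Z$ exceeds the number of these zeros by at most two. Finally we discard the points outside $\CS_J(N)$.
\end{proof}

\section{Iterative Process}

We combine the two propositions by the bisection described in the outline.

\begin{prop}
Let $I\subseteq I_0$ have length $\frac12N^{-\lambda_0}\le|I|\le N^{-\lambda_0}$. Then $\CS_I(N)\setminus E$ can be listed in expected time
$$
O\left(N^{\epsilon}\left(M|I|+\#(\CS_I(2N)\setminus E)\right)\right).
$$
Moreover, it is covered by $O(N^{\epsilon}M|I|)$ points, lines and irreducible conics, all rational and of polynomial height.
\label{prop:bisect}
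\end{prop}

\begin{proof}
Let $D$ be large in terms of $\epsilon$ and $\tau$. By \eqref{eq:eval} there is a rational constant $\kappa>0$ such that every integer form $P$ of degree at most $D$ with $\|P\|_{\FB_J}\le\kappa$ vanishes on $\CS_J(N)$. Call $J$ \emph{final} if there is such a form $P\ne0$. Computing a shortest vector in each degree, we decide this quickly, and obtain $P$ of polynomial height if it exists. Starting from $I$, we bisect every interval that is not final.

If $\frac12N^{-\epsilon}\le M|J|\le N^{-\epsilon}$, then Lemma \ref{lem:covolume} gives
$$
\gamma_D(\FB_J)\ll N^{O(D^2)-\epsilon D^3/8}\le N^{-1},
$$
and $J$ is final by Minkowski's theorem. So the process visits $O(N^{\epsilon}M|I|)$ intervals, and ends with a partition of $I$ into final intervals. For each of these, $J$ say, we factor $P$ and treat every irreducible factor $G$ as follows. Let $e$ be its degree.

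\emph{The case $e\le2$.} If $G=0$ is a line of $E$, we do nothing. Otherwise the curve meets $E$ in $O(1)$ points, and Proposition \ref{prop:low} finds the zeros in $\CS_J(N)$ in time
$$
O\left(N^{\epsilon}\left(1+\#(\CS_J(2N)\setminus E)\right)\right).
$$

\emph{The case $e\ge3$ and $J\ne I$.} The parent $J'$ of $J$ is not final and $e\le D$, so $\|G\|_{\FB_{J'}}>\kappa$. By Lemma \ref{lem:covolume} we may apply Proposition \ref{prop:high} to $\FB_{J'}$ with
$$
\Gamma=1,\qquad\Theta=\max\{1,M|J'|\}^3.
$$
All points of $\CS_J(N)$ lie in $\FB_{J'}$, and $T=\Theta^{1/e}\ll1+M|J|$.

\emph{The case $e\ge3$ and $J=I$.} As $G$ is not divisible by $y$, it contains a monomial in $x$ and $z$ alone. Hence $\|G\|_{\FB_0}\ge N^e$. We apply Proposition \ref{prop:high} to $\FB_0$ with $\Gamma=N$ and $\Theta=N^3$. Then
$$
T=N^{2/e}\le N^{2/3}\le N^{\mu-\lambda_0}\ll M|I|.
$$

We keep those of the points found that belong to $\CS_I(N)\setminus E$. The sum of $1+M|J|$ over the final intervals is $O(N^{\epsilon}M|I|)$, and a point belongs to at most two of the sets $\CS_J(2N)$. Both assertions follow after renaming $\epsilon$.
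\end{proof}

It remains to replace the polynomial $\phi$ by $f$. Let $S_H(N,\delta)$ be the set of points outside $E$ with $z\le HN$, $\xi\in I_0$ and $|\eta-f(\xi)|\le\delta$. Theorem \ref{thm:main} is the case $H=1$ of the following statement.

\begin{thm}
Let $\delta=cN^{-\tau}$ and $1\le H\le N$. A set containing $S_H(N,\delta)$ and contained in $S_H(N,3\delta)$ can be computed in expected time
$$
O\left(N^{\epsilon}\left(N^{\mu}+\#S_H(2N,3\delta)\right)\right).
$$
Moreover, $S_H(N,\delta)$ is covered by $O(N^{\mu+\epsilon})$ points, lines and irreducible conics, all rational and of polynomial height. The constants depend on $f$ only through bounds for finitely many derivatives and for the cost of evaluating them.
\label{thm:general}
\end{thm}

\begin{proof}
Bisect $I_0$ into intervals $I$ as in Proposition \ref{prop:bisect}. On each of them, the Taylor polynomial of degree $\lceil4\tau^2\rceil$ differs from $f$ by $O(N^{-\tau-\lambda_0})$. Rounding its coefficients, we quickly find a polynomial $\phi$ as in Section \ref{sec:notation} with $|\phi-f|\le\frac12\delta$ on $I$. Choose $\rho$ between $\frac32\delta$ and $\frac52\delta$. Then $\CS_I(N)$ contains the points of $S_H(N,\delta)$ with $\xi\in I$, and $\CS_I(X)\setminus E\subseteq S_H(X,3\delta)$ for all $X$. We apply Proposition \ref{prop:bisect} and sum over $I$.
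\end{proof}

\section{Final Running Times}

In this section $F$, $d$ and $E$ are as in Theorem \ref{thm:forms}. The lines of $E$ are inflectional tangents, so there are indeed finitely many. To control the last term in Theorem \ref{thm:general} we count small values of $F$ on lines and conics. The reduction to Thue equations follows \cite{HB09}.

\begin{lem}
Let $A$ be a constant and $1\le X\le N^{O(1)}$. Let $G$ be irreducible, of degree at most $2$ and polynomial height, and suppose that $G=0$ is not a line of $E$. Then $G$ has $O(N^{\epsilon})$ primitive zeros with $|\vect x|\le X$ and $|F(\vect x)|\le A$, unless $G=0$ belongs to a finite set of conics depending only on $F$. In that case it has $O(X^{1/2})$ such zeros.
\label{lem:thue}
\end{lem}

\begin{proof}
We use Lemma \ref{lem:param}. The binary form $\Phi=F\circ\vect q$ is non-zero, because $F$ is absolutely irreducible and $d\ge3$. We have to count coprime pairs $(s,t)$ of size $N^{O(1)}$ with $\Phi(s,t)=h$. Here $h=h'g^d$ with $|h'|\le A$ and $g\mid\Delta$, so $h$ takes $O(N^{\epsilon})$ values. The value $h=0$ contributes $O(1)$, and we assume $h\ne0$.

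If $\Phi$ has two non-proportional irreducible factors, their values divide $h$ and determine $(s:t)$ up to $O(1)$ possibilities. Otherwise $\Phi$ is a constant times a power of an irreducible form $\Psi$, and $\Psi(s,t)=\pm h_1$ for a fixed $h_1\ne0$. If $\deg\Psi\ge3$, then by Bombieri and Schmidt \cite{BombieriSchmidt} there are $O((\deg\Psi)^{1+\omega(h_1)})=O(N^{\epsilon})$ coprime solutions. If $\deg\Psi=2$, multiplication by the leading coefficient turns the equation into a norm equation in a quadratic field. There are $O(N^{\epsilon})$ ideals of the given norm, and each has $O(\log N)$ generators whose conjugates are $N^{O(1)}$.

There remains the case where $\Psi$ is linear, so that $G=0$ meets $F=0$ in only one point. By hypothesis it is then a non-singular conic, with contact of order $2d\ge6$. The six quadratic monomials are linearly independent on $F=0$, so their Wronskian does not vanish identically. Hence such contact is possible at only finitely many points. At each of them there is at most one such conic, since two would meet each other with multiplicity greater than $4$. For each of these finitely many conics we fix a parametrisation. Then $\Psi(s,t)=O(1)$ and $|s|,|t|\ll X^{1/2}$, which leaves $O(X^{1/2})$ pairs.
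\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forms}]
Every solution is a bounded multiple of a primitive vector with $|F(\vect x)|\le|k|$. After permuting the variables and changing the sign of $\vect x$, it suffices to find those with $|x|,|y|\le z$ and $\frac12N<z\le N$, where $N\le2B$ is a large power of two. For these, $F(x/z,y/z,1)\ll N^{-d}$.

Cover the zeros of $F(\xi,\eta,1)$ in $[-1,1]^2$ by the interiors of finitely many rational rectangles. As $F$ is non-singular, we may arrange that on each of them one partial derivative is bounded away from zero and the curve is the graph of a smooth algebraic function $f$. So, possibly after interchanging $x$ and $y$, each vector sought lies in the set $S(N,\delta)$ of one of these graphs, with $\delta=cN^{-d}$ and $c$ a constant. We apply Theorem \ref{thm:general} with $H=1$ and $\tau=d$, so that $\mu=\frac23+\frac1{4d}$.

On $S(2N,3\delta)$ we have $F(\vect x)=O(1)$. By the covering statement of Theorem \ref{thm:general}, applied to this set, and by Lemma \ref{lem:thue},
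$$
\#S(2N,3\delta)\ll N^{\mu+2\epsilon}+N^{1/2}.
$$
It remains to sum over $N$, and to test the bounded multiples of the vectors found.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubes}]
Write a solution as $(x_1,x_2,x_3)$ with $|x_3|\le B$, and put
$$
x=x_3,\qquad y=x_1+x_2,\qquad z=x_1-x_2.
$$
Then $4(x_1^3+x_2^3+x_3^3)=F(x,y,z)$, where $F=4x^3+y^3+3yz^2$. The lines of $E$ are the three lines $x_i+x_j=0$. We may change all signs, interchange $x_1$ and $x_2$, and remove a bounded common factor. So it suffices to find the primitive vectors outside $E$ with $0\le x\le B$, $z\ge0$ and $|F(x,y,z)|\le4|k|$.

Since $y\ne0$, these satisfy $|y|\ll1+x$ and $z\ll1+x^{3/2}$. We may thus assume that $\frac12N<x\le N$ for a large power of two $N\le2B$. The vectors with $z\le N$ are found in time $O(N^{3/4+\epsilon})$, as in the previous proof. For the others, $\frac12HN<z\le HN$ with a power of two $H\ll N^{1/2}$. Then $\xi\in[0,2]$ and
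\begin{equation}
4\xi^3+3\eta+H^{-6}\eta^3=\frac{H^3}{z^3}F(x,y,z).
\label{eq:flex}
\end{equation}
Let $\eta=f_H(\xi)$ be the unique real zero of the left hand side. The derivative of the left hand side with respect to $\eta$ is at least $3$. Hence each derivative of $f_H$ is bounded on $[0,2]$ uniformly in $H$, and can be evaluated quickly to precision $N^{-O(1)}$. For the same reason $|\eta-f_H(\xi)|\le\delta$, where $\delta=11|k|N^{-3}$. We apply Theorem \ref{thm:general} to $f_H$ with $\tau=3$ and $\mu=\frac34$.

By \eqref{eq:flex}, the points of $S_H(2N,3\delta)$ satisfy $F(\vect x)=O(1)$. They also satisfy $|\vect x|\ll HN\ll N^{3/2}$. So the covering statement and Lemma \ref{lem:thue} give
$$
\#S_H(2N,3\delta)\ll N^{3/4+2\epsilon}+\left(N^{3/2}\right)^{1/2}.
$$
There are $O(\log^2B)$ pairs $(N,H)$, and the theorem follows.
\end{proof}

\end{document}
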